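# Energy Conservation in One-Two Dimensional Pulse Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyze the collision, governed by the Davey-Stewartson equation, of any number of wall solitons, resonant or not, with a two-dimensional pulse having arbitrary square-integrable spectral data. For all bounded waveguides, possibly with Dirac terms, the field stays at a bounded $L^2$ distance from the walls, and its excess energy is exactly that of the pulse. For moving walls we also obtain the field before and after the collision: for dromions in all such waveguides, and for every pulse in short-range ones. In particular we prove the conjecture of Ciattoni, Degasperis and DelRe that a dromion crossed by a wall keeps its energy.

Solitons are recognized by the way they collide. In one transverse dimension the outcome is well understood, since each soliton of an integrable equation recovers its shape and energy. In two dimensions a soliton may be a stripe (a wall) or a needle, and the two kinds have been seen to collide in a photorefractive crystal [1]. The Davey-Stewartson I equation (DS) [2] supports both kinds. Its needles, called dromions, are held by external waveguides, and they can exchange energy with one another [3]. Ciattoni, Degasperis and DelRe [4] studied the exact solution made of one wall and one dromion, for two solvable waveguides. They found that the wall is shifted and the dromion deformed. Because the energy of a wall is infinite, the conservation law does not decide whether the dromion keeps its own energy, and they conjectured that it does. Other work on walls deals with explicit solutions: resonant solitons of DS [5], rational lumps meeting one line soliton of the DS II equation [6], and webs of dark solitons of DS II [7]. General pulses of DS have been treated when the field vanishes at infinity [3,8,9], while the combination of line solitons with a general localized field has been developed mainly for the Kadomtsev-Petviashvili equation [10]. We know of no proof of the conjecture, and of no description of a DS collision between walls and a general pulse. In this Letter we give both. The number of walls and the size of the pulse are unrestricted, the pulse may contain radiation, and the waveguides need not be solvable. The main tool is an estimate of the dressing formula that is uniform in the exponentially large data of the walls.

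We write the DS equation as

$$iE_z+E_{xx}+E_{yy}+VE=0, \tag{1a}$$

$$V=v(x)+u(y)+\frac12\,\partial_y\!\int_{-\infty}^x|E(s,y,z)|^2ds+\frac12\,\partial_x\!\int_{-\infty}^y|E(x,s,z)|^2ds . \tag{1b}$$

Each of the real waveguides $v$, $u$ is a bounded function plus, possibly, finitely many Dirac terms. They may be periodic or disordered, and we call them *short-range* if their bounded parts are in $L^1$. The operators $L_v=\partial_x^2+v$ and $L_u=\partial_y^2+u$ are self-adjoint. We denote $L^2$ norms and operator norms by $\|\cdot\|$, and the norm of $L^2(-\infty,x)$ by $\|\cdot\|_x$.

Solutions are generated by the dressing formula of the spectral transform [3,5,8]. Let $\rho(x,y,z)$ solve the linear equation $i\rho_z+L_v\rho+L_u\rho=0$ and be square integrable on every quadrant $(-\infty,x)\times(-\infty,y)$. Let $K=K_\rho$ be the operator with kernel $\rho$ from $L^2(-\infty,y)$ to $L^2(-\infty,x)$. Put $\tau[\rho]=\det(1+K^\dagger K)$ and

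$$D[\rho]=2\rho(x,y)-2\int_{-\infty}^y\rho(x,t)\,\big[K^\dagger(1+KK^\dagger)^{-1}\rho(\cdot,y)\big](t)\,dt . \tag{2}$$

This is twice the kernel of $K(1+K^\dagger K)^{-1}$ at the corner $(x,y)$. Then $D[\rho]$ solves eq.(1), and

$$\int_{-\infty}^x\!\int_{-\infty}^y|D[\rho]|^2=4\ln\tau[\rho](x,y). \tag{3}$$

We recall the verification for $\rho=\mathbf{fg}$, where $\mathbf f(x,z)$ is a row and $\mathbf g(y,z)$ a column of solutions of the one-dimensional Schroedinger equations. General kernels will be reached below by continuity. Set $F=\int_{-\infty}^x\mathbf f^\dagger\mathbf f$, $G=\int_{-\infty}^y\mathbf{gg}^\dagger$, $A=(1+GF)^{-1}$ and $\mathbf q=\mathbf fA$. Then $D[\rho]=2\mathbf{qg}$, and $\alpha=(\ln\tau)_x$ equals $\mathbf fAG\mathbf f^\dagger$. Since $(AG)_y=A\mathbf{gg}^\dagger A^\dagger$, we have $\alpha_y=|\mathbf{qg}|^2$, which gives eq.(3). Furthermore

$$iF_z=\mathbf f_x^\dagger\mathbf f-\mathbf f^\dagger\mathbf f_x,\qquad \mathbf q_x=\mathbf f_xA-\alpha\mathbf q,\qquad \alpha_x=\mathbf f_xAG\mathbf f^\dagger+\mathbf fAG\mathbf f_x^\dagger-\alpha^2 .$$

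With $G$ held fixed, these relations give $i\mathbf q_z+L_v\mathbf q=-2\alpha_x\mathbf q$. Adding the symmetric contribution of $\mathbf g$ and $G$ yields eq.(1a) with $V=v+u+2(\partial_x^2+\partial_y^2)\ln\tau$. By eq.(3) this is eq.(1b).

Consider first the walls alone. Choose distinct numbers $\zeta_1,\dots,\zeta_n$ outside the spectrum of $L_v$. Let $f_j(x,z)$ be $e^{i\zeta_jz}$ times a nonzero solution of $L_vf=\zeta_jf$ that is square integrable at $-\infty$. Define $g_l(y,z)$ in the same way from $L_u$ and $\eta_1,\dots,\eta_{n'}$. For any constant $n\times n'$ matrix $R$ we set

$$w=\sum_{j,l}R_{jl}f_jg_l,\qquad W=D[w]. \tag{4}$$

The wall of [4] has $n=n'=1$. A diagonal $R$ gives crossing walls, and a general $R$ gives a resonant web. Throughout, $C$ and $\kappa$ are positive constants that depend only on $v,u,\zeta_j,\eta_l$, and not on $R$ or $z$. Every combination $\varphi=\sum c_jf_j$ satisfies

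$$\sum_j|c_j|\,\|f_j\|_x\le C\|\varphi\|_x,\qquad |\varphi(s)|+|\varphi'(s)|\le Ce^{-\kappa(x-s)}\|\varphi\|_x\quad(s\le x), \tag{5}$$

and the same holds for the $g_l$ and for their complex conjugates $\bar g_l$.

To prove eq.(5), take first a single $f=f_j$ and an interval of length 2. By Gronwall's inequality and the usual interior estimate for $f'$, the values of $|f|+|f'|$ on this interval and the $L^2$ norms of $f$ on its subintervals of length at least $1/2$ are all uniformly comparable. If $\chi$ is a smooth cutoff falling from 1 to 0 on $(x,x+1)$, then $(L_v-\zeta_j)(\chi f)=2\chi'f'+\chi''f$. The resolvent is bounded, so $\|f\|_x^2\le C(\|f\|_{x+1}^2-\|f\|_x^2)$. Hence $\|f\|_x$ is comparable with $|f(x)|+|f'(x)|$, and $\|f\|_s\le Ce^{-\kappa(x-s)}\|f\|_x$. The second inequality in eq.(5) therefore follows from the first.

For the first, call its left side $N$ and fix $j$. Apply to $\varphi_0=\varphi$, one after another, the $n-1$ factors $L_v-\zeta$ with $\zeta\in\{\zeta_1,\dots,\zeta_n\}$, $\zeta\ne\zeta_j$. This produces $\varphi_1,\dots,\varphi_{n-1}$, the last being a fixed nonzero multiple of $c_jf_j$. On $(x-1,x)$ all the functions $\varphi_i$, $\varphi_i'$, $L_v\varphi_i$ are bounded by $CN$. Take concentric intervals $(x-1,x)=\Delta_0\supset\dots\supset\Delta_{n-1}$ of fixed, strictly decreasing lengths, all at least $1/2$. Let $\chi_i\ge0$ be a cutoff supported in $\Delta_{i-1}$ and equal to 1 on $\Delta_i$. Integration by parts gives

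$$\|\varphi_i\|^2_{L^2(\Delta_i)}\le\int\chi_i|\varphi_i|^2=\int\varphi_{i-1}(L_v-\zeta)(\chi_i\bar\varphi_i)\le CN\|\varphi_{i-1}\|_{L^2(\Delta_{i-1})}.$$

By iteration, $|c_j|\|f_j\|_x\le CN^{1-\theta}\|\varphi\|_x^\theta$ with $\theta=2^{1-n}$. Summing over $j$ gives $N\le C\|\varphi\|_x$, as required.

The position of the walls is marked by the function

$$\omega(x,y,z)=\|K_w(1+K_w^\dagger K_w)^{-1}\|=\max_i\frac{\sigma_i}{1+\sigma_i^2}\le\frac12,$$

where $\sigma_i$ are the singular values of $K_w$. Eq.(5) gives $|W|\le C\omega$. With the min-max principle it also gives $\sigma_i(s,y)\le Ce^{-\kappa(x-s)}\sigma_i(x,y)$ for $s\le x$. Each nonzero $\sigma_i$ thus equals 1 at some point $x_i(y,z)$, and $\omega\le C\sum_ie^{-\kappa|x-x_i|}$. The same argument applies in $y$, so

$$\int\omega\,dx\le C,\qquad\int\omega\,dy\le C. \tag{6}$$

The walls divide the plane into cells, which we describe by dominant minors, as is customary for soliton webs [7]. A *label* $\nu=(I,J)$ is a set of rows and an equally large set of columns with $\det R_{IJ}\ne0$. The empty label is included, with determinant 1. Two labels are *adjacent* if $|I\triangle I'|+|J\triangle J'|=2$. The weight

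$$m_\nu=|\det R_{IJ}|\prod_{j\in I}\|f_j\|_x\prod_{l\in J}\|g_l\|_y \tag{7}$$

depends on $z$ through the factor $e^{\gamma_\nu z}$, where $\gamma_\nu=-\mathrm{Im}\,(\sum_I\zeta_j+\sum_J\eta_l)$. The cell $\Omega_\nu(z)$ is the set where $m_\nu$ is the largest weight, ties being broken in a fixed order. On $\Omega_\nu$ we let $\delta\le1$ be the largest ratio $m_{\nu'}/m_\nu$ with $\nu'$ adjacent to $\nu$ (and $\delta=0$ if $R=0$).

We say that the walls are *moving* if adjacent labels have different $\gamma_\nu$. In that case $\delta\to0$ uniformly on bounded regions as $|z|\to\infty$. For diagonal $R$ the condition is $\mathrm{Im}(\zeta_j+\eta_j)\ne0$ for each wall, which says that no wall is at rest. For any $R$ it holds when the $n+n'$ numbers $\mathrm{Im}\,\zeta_j$, $-\mathrm{Im}\,\eta_l$ are distinct.

Next we consider the pulse alone. By a *pulse* we mean $P=D[r]$, where $r$ is any solution of the linear equation in $L^2(\mathbb R^2)$. This is the form in which the spectral transform represents fields that vanish at infinity [3,8]. By eq.(3) its energy is

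$$H=\|P\|^2=4\sum_i\ln(1+s_i^2), \tag{8}$$

where the singular values $s_i$ of the kernel $r$ on the whole plane do not depend on $z$. We call the pulse a *dromion* if $r$ lies in the closed span of products of eigenfunctions of $L_v$ and $L_u$. We call $r$ *regular* if it is a finite sum of products of solutions lying in the domains of $L_v^2$ and $L_u^2$. Regular kernels are dense, and the verification of eq.(1) given above applies to them, with or without the addition of $w$. For other $r$, "solution" means a limit of these solutions in the $L^2$ distance, uniformly in $z$. Eq.(12) below shows that the limit exists and is given by eq.(2), so that eq.(3) persists.

Each label transforms the pulse. Let $\Pi_I$ be the orthogonal projection of $L^2(-\infty,x)$ on the span of the $f_j$ with $j\in I$. Writing $\mathbf f$ for the row of these functions and $F=\int_{-\infty}^x\mathbf f^\dagger\mathbf f$, define

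$$(U_I\varphi)(x)=\varphi(x)-(\Pi_I\varphi)(x)=\varphi-\mathbf fF^{-1}\mathbf c,\qquad \mathbf c=\int_{-\infty}^x\mathbf f^\dagger\varphi. \tag{9}$$

This is the binary Darboux, or double commutation, transformation [11]. It does not depend on $z$, and it maps solutions of the Schroedinger equation with potential $v$ to solutions with potential $v_I=v+2(\ln\det F)_{xx}$. Its isometric character is also known [11], and is seen here as follows. The derivative of $\|\Pi_I\varphi\|_x^2=\mathbf c^\dagger F^{-1}\mathbf c$ is $|\varphi|^2-|U_I\varphi|^2$, so

$$\|U_I\varphi\|_x=\|(1-\Pi_I)\varphi\|_x . \tag{10}$$

By eq.(5), $\|\Pi_I\varphi\|_x\le C(M|\varphi|)(x)$, where

$$(M\varphi)(x)=\int_0^\infty e^{-\kappa s}\varphi(x-s)\,ds .$$

The operator $M$ is bounded on $L^2$, and also from $L^2$ to the continuous functions vanishing at infinity. Letting $x\to+\infty$ in eq.(10) shows that $U_I$ is an isometry of $L^2(\mathbb R)$. We construct $U_J'$ and $u_J$ from the $g_l$ in the same way, and set

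$$r_\nu=(U_I\otimes U'_J)\,r,\qquad P_\nu=D[r_\nu]. \tag{11}$$

The hybrid solution is $E=D[w+r]$. To describe it we use the functions $h_1(x)=M\|r(x,\cdot)\|$ and $h_2(y)=M\|r(\cdot,y)\|$, which measure the pulse near a vertical and a horizontal line. We write $C_r=C(1+\|r\|)^2$. Our results are the following three statements.

**(A)** *For all waveguides, all $R$, all $r,\tilde r$ and all $z$,*

$$\|E-W\|\le C(\|r\|+\|r\|^2),\qquad\|D[w+r]-D[w+\tilde r]\|\le C(1+\|r\|+\|\tilde r\|)^2\|r-\tilde r\|. \tag{12}$$

*On every rectangle,*

$$\Big|\int_{x_1}^{x_2}\!\!\int_{y_1}^{y_2}\big(|E|^2-|W|^2-|P|^2\big)\Big|\le C_r\,[h_1(x_1)+h_1(x_2)+h_2(y_1)+h_2(y_2)]. \tag{13}$$

*Hence, at every $z$, the integral of $|E|^2-|W|^2$ tends to $H$ as the rectangle expands to the whole plane.*

**(B)** *Every $P_\nu$ is a pulse in the waveguides $v_I,u_J$, and has energy $H$. In each quadrant $(-\infty,x)\times(-\infty,y)$ it has at most as much energy as $P$. If $r\neq0$ and $\nu$ is not empty, it has strictly less in some quadrant.*

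**(C)** *Let the walls be moving. Assume that the pulse is a dromion, or that both waveguides are short-range. Let $Z_\Lambda(z)$ be the set where $\min(|x|,|y|)\le\Lambda$ and $\omega\ge1/\Lambda$. Then*

$$\lim_{\Lambda\to\infty}\ \limsup_{|z|\to\infty}\ \sum_\nu\iint_{\Omega_\nu\setminus Z_\Lambda}|E-W-P_\nu|^2=0, \tag{14}$$

$$\lim_{\Lambda\to\infty}\ \limsup_{|z|\to\infty}\ \Big|\iint_{|x|,|y|<\Lambda}\big(|E|^2-|P|^2\big)\Big|=0 . \tag{15}$$

*There is a unique label $\nu_\pm$ that maximizes $\pm\gamma_\nu$. For a dromion, every $P_\nu$ in eq.(14) may be replaced by $P_{\nu_\pm}$ as $z\to\pm\infty$. Thus the incoming dromion is $P_{\nu_-}$, the outgoing one is $P_{\nu_+}$, and both have energy $H$.*

The set $Z_\Lambda$ surrounds the points where the walls cross the axes. Its area is at most $C\Lambda^2$ by eq.(6), and we shall see that it recedes to infinity. Eq.(15) says that the energy trapped near the origin is the same as if the walls were absent, even when radiation is present.

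We begin with the proof of (A). It suffices to establish the estimates for regular $r$. Indeed, from any sequence converging in $L^2$ we can extract a subsequence that converges almost everywhere, together with its horizontal and vertical sections in $L^2$. Eq.(2) then converges almost everywhere, and the estimates pass to the limit.

Fix $(x,y,z)$. On $L^2(-\infty,x)\oplus L^2(-\infty,y)$ introduce

$$\hat\rho=\begin{pmatrix}0&K_\rho\\-K_\rho^\dagger&0\end{pmatrix},\qquad T_w=(1+\hat w)^{-1},\qquad T=(1+\hat w+\hat r)^{-1}.$$

Since $\hat\rho$ is skew-adjoint, $\|T_w\|\le1$ and $\|T\|\le1$, however large $w$ may be. These operators differ from the identity by finite-rank operators with bounded continuous kernels. They can therefore act on the unit point masses $e_1$, placed at $x$ in the first component, and $e_2$, placed at $y$ in the second. In this notation $D[\rho]=-2\langle e_1,(1+\hat\rho)^{-1}e_2\rangle$ and $\tau[\rho]=\det(1+\hat\rho)$. The resolvent identity $T_w-T=T_w(\hat r-\hat rT\hat r)T_w$ gives

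$$E-W=2\langle\xi,(\hat r-\hat rT\hat r)\,\xi'\rangle,\qquad\xi=T_w^\dagger e_1,\quad\xi'=T_we_2 . \tag{16}$$

Let $\Pi$ be the orthogonal projection on $\mathrm{span}\{f_j\}\oplus\mathrm{span}\{\bar g_l\}$. Then $T_w=1-\Pi B\Pi$, where $B=\hat wT_w$ has norm at most 1 and off-diagonal blocks of norm $\omega$. By eq.(5), $\|\Pi e_1\|$ and $\|\Pi e_2\|$ are at most $C$, and every vector in the range of $\Pi$ decays exponentially away from the endpoints. The components of $\xi$ thus satisfy

$$|(\xi-e_1)_1(s)|\le Ce^{-\kappa(x-s)},\qquad|\xi_2(t)|\le C\omega\,e^{-\kappa(y-t)},$$

and those of $\xi'$ satisfy the same bounds with the two components interchanged. Put $k_1(x)=\|r(x,\cdot)\|+h_1$, $k_2(y)=\|r(\cdot,y)\|+h_2$ and $r^\sharp=(1+M_x)(1+M_y)|r|$. Minkowski's inequality yields

$$|\langle\xi,\hat r\xi'\rangle|\le Cr^\sharp,\qquad\|\hat r\xi\|\le C(k_1+\omega h_2),\qquad\|\hat r\xi'\|\le C(k_2+\omega h_1). \tag{17}$$

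Inserting these bounds in eq.(16), we find

$$|E-W|\le C(\Phi+\Psi),\qquad\Phi=r^\sharp+k_1k_2,\qquad\Psi=\omega\,(h_1k_1+h_2k_2). \tag{18}$$

The $L^2$ norms of $r^\sharp,k_1,k_2$ and the suprema of $h_1,h_2$ are at most $C\|r\|$. Hence $\|\Phi\|\le C(\|r\|+\|r\|^2)$, and eq.(6) gives $\|\Psi\|\le C\|r\|^2$. This proves the first part of eq.(12). For two kernels $r_1,r_2$, the same computation bounds the $L^2(\mathbb R^2)$ norm of $\|\hat r_1\xi\|\,\|\hat r_2\xi'\|$ by $C\|r_1\|\|r_2\|$. The second part follows by changing the factors in eq.(16) one at a time, since $\|T-\tilde T\|\le\|r-\tilde r\|$.

For the energy, let $S_t=(1+t\hat r)^{-1}$ and $T_t=(1+\hat w+t\hat r)^{-1}$, with $0\le t\le1$. Then

$$\frac d{dt}\ln\frac{\tau[w+tr]}{\tau[tr]}=\mathrm{tr}\,\hat r(T_t-S_t)=-\mathrm{tr}\,\big[S_t\,(\hat r\Pi)\,(\hat wT_t)\big].$$

The operator $\hat r\Pi$ has rank at most $n+n'$, and norm at most $C(h_1+h_2)$ by eq.(5). The operator $\hat wT_t=1-(1+t\hat r)T_t$ has norm at most $2+\|r\|$. Integrating in $t$ gives

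$$\big|\ln\tau[w+r]-\ln\tau[w]-\ln\tau[r]\big|\le C_r\,[h_1(x)+h_2(y)]. \tag{19}$$

Eq.(3), applied at the four corners of the rectangle, now gives eq.(13). Since $h_1$ and $h_2$ vanish at infinity, (A) is proved.

To obtain (B), note that isometries preserve the nonzero singular values of a kernel, so eq.(8) gives $\|P_\nu\|^2=H$. Let $\Pi'_J$ be the projection of $L^2(-\infty,y)$ on the span of the $\bar g_l$ with $l\in J$, and set

$$Q=(1-\Pi_I)\oplus(1-\Pi'_J),\qquad U=U_I\oplus\overline{U'_J}.$$

Here $U$ acts on the half-lines, which is legitimate because eq.(9) involves only values to the left of $x$. Eq.(10) says that $U^\dagger U=Q$, and eq.(11) says that $\hat r_\nu=U\hat rU^\dagger$. So $K_{r_\nu}$ has the singular values of $(1-\Pi_I)K_r(1-\Pi_J')$, and these do not exceed those of $K_r$. Therefore $\tau[r_\nu]\le\tau[r]$, which by eq.(3) is the inequality for quadrants. If equality holds at all points, the Hilbert-Schmidt norms agree and $\Pi_IK_r=0$. For $j\in I$ this means $\int_{-\infty}^x\bar f_j(s)r(s,\cdot)\,ds=0$ for all $x$. The zeros of $f_j$ are isolated, so $r=0$.

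The proof of (C) rests on the fact that, inside a cell, the walls act as the projection $Q$:

$$\|T_w-Q\|\le C\delta\quad\text{on }\Omega_\nu . \tag{20}$$

To see this, normalize $f_j$ and $g_l$ on the half-lines. The matrix $R$ becomes $\tilde R_{jl}=\|f_j\|_xR_{jl}\|g_l\|_y$, whose nonzero minors have the weights (7) as their moduli. If $c=\tilde Rd$, we can solve for the components $c_j$ $(j\notin I)$ and $d_l$ $(l\in J)$ in terms of the remaining ones. By Cramer's rule, each coefficient is zero or has modulus $m_{\nu'}/m_\nu$ with $\nu'$ adjacent to $\nu$. Hence

$$\sum_{j\notin I}|c_j|+\sum_{l\in J}|d_l|\le C\delta\,(|c|+|d|). \tag{21}$$

Every ratio $m_{\nu'}/m_\nu$ with $\nu'\ne\nu$ is the modulus of a minor of this coefficient matrix, so it too is at most $C\delta$.

Now let $(\varphi,\psi)=T_w(\varphi_0,\psi_0)$, where $(\varphi_0,\psi_0)$ is a unit vector. Then $K_w\psi=\varphi_0-\varphi$ and $K_w^\dagger\varphi=\psi-\psi_0$. Put $d_l=\int_{-\infty}^y g_l\psi/\|g_l\|_y$ and $c=\tilde Rd$, so that $K_w\psi=\sum c_jf_j/\|f_j\|_x$. We have $|d|\le C$, and $|c|\le C$ by eq.(5). Eqs.(21) and (5) give

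$$\|(1-\Pi_I)(\varphi_0-\varphi)\|+\|\Pi'_J\psi\|\le C\delta .$$

The same argument for $\tilde R^\dagger$ gives $\|(1-\Pi'_J)(\psi_0-\psi)\|+\|\Pi_I\varphi\|\le C\delta$. Together these bounds are eq.(20). Since $Q$ is block diagonal, it follows that $\omega\le C\delta$. For moving walls, then, $W\to0$ on bounded regions and $Z_\Lambda$ recedes to infinity.

We next put $P_\nu$ in the form of eq.(16). The operator $T_\nu=(1+Q\hat rQ)^{-1}Q$ has norm at most 1 and satisfies $Q(1-\hat rT_\nu)=T_\nu$. Using $U^\dagger U=Q$, direct multiplication gives $(1+U\hat rU^\dagger)^{-1}=1-U(\hat r-\hat rT_\nu\hat r)U^\dagger$. By eq.(9), $U$ and $Q$ produce the same values at the endpoints $x$ and $y$. Hence

$$P_\nu=2\langle Qe_1,(\hat r-\hat rT_\nu\hat r)\,Qe_2\rangle . \tag{22}$$

From $(1-T\hat r)T_w=T$ we also obtain $T-T_\nu=(1-T\hat r)(T_w-Q)(1-\hat rT_\nu)$, so $\|T-T_\nu\|\le C_r\delta$ on $\Omega_\nu$.

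Compare eqs.(16) and (22) on $\Omega_\nu$. By the estimates leading to eq.(17), the terms of eq.(16) containing $\xi_2$ or $\xi_1'$ are at most $C(\Psi+\omega^2\Phi)$. In the remaining term we replace $T$, $(\xi_1,0)$ and $(0,\xi'_2)$ by $T_\nu$, $Qe_1$ and $Qe_2$. Because $T_w-Q=\Pi(T_w-Q)\Pi$, the two vectors change by at most $C\delta e^{-\kappa(x-s)}$ and $C\delta e^{-\kappa(y-t)}$. The total error of these replacements is at most $C_r\delta\Phi$. We arrive at

$$|E-W-P_\nu|\le C_r\,\delta\,\Phi+C\Psi\quad\text{on }\Omega_\nu . \tag{23}$$

By the limiting argument used for (A), this holds almost everywhere for all waveguides, all pulses and all $z$.

It remains to let $|z|\to\infty$, and only here are the hypotheses of (C) on the pulse needed. We use asymptotic completeness for $L^1$ potentials on the line [12]: every $L^2$ solution of the Schroedinger equation is a sum of bound states and a part that approaches a free wave in $L^2$ as $z\to\pm\infty$. (Dirac terms do not affect this. They change the resolvent by an operator of finite rank, and the Wronskian of the Jost solutions remains nonzero at real nonzero wave numbers.) A free wave with Schwartz data is bounded, for $|z|\ge1$, by a multiple of

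$$|z|^{-1/2}(1+|x/z|)^{-1}. \tag{24}$$

Under either hypothesis, then, $r$ is approximated for large $|z|$, to any prescribed accuracy in $L^2$, by a finite sum of products. Each factor is bounded in modulus by a fixed $L^2$ function or by a multiple of (24), and for a dromion only the first type occurs. Both types of bound are preserved by $M$. The maps $r\mapsto\Phi\in L^2$ and $r\mapsto h_i\in L^\infty$ are Lipschitz on bounded sets. It is therefore enough to check the following limits on such finite sums:

$$\lim_{\Lambda\to\infty}\limsup_{|z|\to\infty}\ \sup_{|s|\ge\Lambda}h_i(s)=0,\qquad\lim_{|z|\to\infty}\|\delta\Phi\|=0 . \tag{25}$$

The first limit holds because $M$ maps a fixed $L^2$ function to one vanishing at infinity, while (24) tends to zero uniformly. For the second, note that $\Phi$ is bounded by a finite sum of products of the two types. For a dromion this bound is a fixed $L^2$ function, and dominated convergence applies since $\delta\to0$ pointwise.

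For short-range waveguides write $\zeta_j=\lambda_j^2$ with $\mathrm{Re}\,\lambda_j>0$. Up to normalization, $f_j(x,0)$ behaves as $e^{\lambda_jx}$ at $-\infty$ and as $a_v(\lambda_j)e^{\lambda_jx}$ at $+\infty$. The inverse transmission coefficient $a_v(\lambda_j)$ is nonzero because $\zeta_j$ is not an eigenvalue. So $\ln m_\nu$ differs by a bounded amount from a linear function of $x,y,z$. For each $\varepsilon>0$, the set where $\delta>\varepsilon$ is thus covered by finitely many sets $|ax+by+\gamma z|\le\text{const}$, each with $\gamma\neq0$. In each product bounding $\Phi$, rescale by $z$ those variables whose factor has the form (24). The squared product, times $dx\,dy$, becomes a fixed integrable density. The indicator function of each covering set tends to zero almost everywhere, because $\gamma\ne0$. Hence $\limsup\|\delta\Phi\|\le\varepsilon\sup_z\|\Phi\|$, and eq.(25) follows.

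Outside $Z_\Lambda$ we have either $\omega<1/\Lambda$, or both $|x|>\Lambda$ and $|y|>\Lambda$. Eq.(6) then gives

$$\iint_{\mathbb R^2\setminus Z_\Lambda}\Psi^2\le C\|r\|^2\Big[\frac{\|r\|^2}{\Lambda}+\sup_{|s|\ge\Lambda}\big(h_1(s)^2+h_2(s)^2\big)\Big].$$

With eqs.(23) and (25), this proves eq.(14). Eq.(15) follows from eqs.(13) and (25), since $W\to0$ on the square.

Finally, on a bounded region the dominant weight exceeds every other by a factor of at least $1/(C\delta)$, which tends to infinity. So $\nu_\pm$ is unique, and $\Omega_{\nu_\pm}$ eventually contains the region. For a dromion, $r(z)$ ranges over a precompact subset of $L^2$. So does each $P_\nu(z)$, by eq.(12) with $w=0$. Their norms outside $\Omega_{\nu_\pm}$ therefore tend to zero as $z\to\pm\infty$, and the proof of (C) is complete.

Let us apply these results to the collision considered in [4], now with arbitrary short-range waveguides. There is one wall, $w=Rfg$, with $\zeta=\lambda^2$ and $\eta=\mu^2$. There is one dromion, $r=\varphi(x)\psi(y)e^{i(p^2+q^2)z}$, with $L_v\varphi=p^2\varphi$, $L_u\psi=q^2\psi$, $p,q>0$ and $\|\psi\|=1$. Take $\mathrm{Im}(\zeta+\eta)<0$, so that the wall travels toward negative $x$ and $y$. Then $\nu_-$ is empty, and the incoming dromion is

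$$P=\frac{2\varphi\psi\,e^{i(p^2+q^2)z}}{1+\|\varphi\|_x^2\|\psi\|_y^2}.$$

The outgoing dromion is given by the same expression, with $\varphi$ replaced by

$$\varphi_{\rm out}=\varphi-\frac{f\,(\bar f\varphi'-\bar f'\varphi)}{(p^2-\bar\lambda^2)\,\|f\|_x^2} \tag{26}$$

and $\psi$ transformed likewise. Both have energy $4\ln(1+\|\varphi\|^2)$, which proves the conjecture of [4].

By (B) the dromion is always changed, and its energy is moved against the motion of the wall. The ratio $\varphi_{\rm out}/\varphi$ tends to $(p-\lambda)/(p+\bar\lambda)$ at $-\infty$ and to $(p+\lambda)/(p-\bar\lambda)$ at $+\infty$. Both exponential tails of $|\varphi|$, and likewise both tails of $|\psi|$, are thus displaced by

$$\Delta x=\frac1p\ln\Big|\frac{\lambda+p}{\lambda-p}\Big|,\qquad\Delta y=\frac1q\ln\Big|\frac{\mu+q}{\mu-q}\Big|, \tag{27}$$

whatever the shape of the waveguides.

The wall receives no shift from the pulse, since a shift along its length would contradict eq.(12). The shifts found in [4] are already present in $W$. Between the third and the first quadrant, the effective value of $R$ is multiplied by $a_v(\lambda)a_u(\mu)$. For the binding waveguides $2p^2/\cosh^2px$ and $2p$ times the Dirac distribution, $a_v$ equals $(\lambda-p)/(\lambda+p)$ and $1-p/\lambda$ respectively, which are the factors reported there.

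The dromion does leave a local mark on the wall, and for this reason $Z_\Lambda$ cannot be omitted from eq.(14). Follow the crossing with the positive $y$-axis as $z\to-\infty$. There $\psi(y)\to0$, $\|\psi\|_y\to1$, and the overlap of $\psi$ with $g/\|g\|_y$ tends to zero. The normalized $2\times2$ matrix $G$ becomes diagonal, and eq.(2) tends to $D[R\tilde fg]$, where

$$\tilde f=f-\frac{\varphi\int_{-\infty}^x\bar\varphi f}{1+\|\varphi\|_x^2},\qquad\|\tilde f\|_x^2=\|f\|_x^2-\frac{\big|\int_{-\infty}^x\bar\varphi f\big|^2}{1+\|\varphi\|_x^2}.$$

The wall therefore carries a dent that does not fade with distance from the dromion. By eqs.(13) and (25), applied to a large square around the crossing, the dent carries no net energy in the limit.

Our results concern square-integrable additions $r$ to the kernel of the walls. They do not cover mixed terms such as $f_j(x,z)\psi(y,z)$, which modulate the walls themselves. In particular eq.(12) does not assert stability under every localized disturbance of the initial field, and walls are known to be transversely unstable [13].

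In conclusion, the energy of a pulse superposed on any web of DS walls adds exactly to that of the web. When the walls move, a dromion, or any pulse in short-range waveguides, emerges in each cell as an explicit Darboux transform of itself. The dromion is displaced and keeps its energy, and the walls are shifted by the waveguides and by one another but not by the pulse.
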